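\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\E{\boldsymbol{\mathcal{E}}}
\def\tE{\widetilde{\boldsymbol{\mathcal{E}}}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\K{\mathbf{K}}
\def\R{\mathbf{R}}
\def\U{\mathbf{U}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\def\g{\mathfrak{g}}
\def\W{\mathfrak{w}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title[Drinfeld realization via the classical limit]{The Drinfeld realization of the elliptic Hall algebra via its classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

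\begin{document}

\begin{abstract}
We give a short proof of Schiffmann's theorem that the elliptic Hall algebra $\E$ is presented by Drinfeld currents with quadratic and cubic relations. An induction on the rank reduces the theorem to a dimension bound for certain finite-dimensional quotients. This bound may be checked with both parameters equal to $1$, where it follows from one functional equation. The only fact about $\E$ that we quote is the basis theorem of Burban and Schiffmann.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kapranov \cite{K} observed that the functional equations of Eisenstein series give quadratic relations in the Hall algebra of a curve over a finite field, of the same shape as Drinfeld's relations for quantum affine algebras. For an elliptic curve, Burban and Schiffmann \cite{BS} described the double of the spherical Hall algebra by generators indexed by $\Z^2\setminus\{0\}$, and introduced its two-parameter form $\E$. Schiffmann \cite{S} then proved that Kapranov's relations and one family of cubic relations present $\E$. This identifies $\E$ with the algebra studied in \cite{M,FFJMM}, now called quantum toroidal $\mathfrak{gl}_1$ (here with trivial central elements).

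Two routes to this theorem are known to us. The proof in \cite{S} lifts every lattice generator to the algebra defined by currents, shows that the lifts are independent of choices, and straightens their products by an induction on area, with cases depending on the lattice points in three triangles. Negu\c{t}, Sala and Schiffmann \cite{NSS} obtain much more general presentations from a contour integral pairing with shuffle algebras, the wheel conditions, and the combinatorics of words of \cite{N2}; see also \cite{N3}. The link between shuffle algebras and $\E$ is then supplied by \cite{SV}.

The purpose of this note is to give a proof which needs neither the lifts nor the shuffle algebra. Let $\U$ be the positive half of the algebra defined by currents. When both parameters equal $1$, it is the enveloping algebra of a very simple Lie algebra. One would like to conclude by semicontinuity, but the graded pieces of $\U$ have infinite rank, so Nakayama's lemma does not apply. We therefore divide the piece of weight $\z$ by all products whose first factor has smaller slope than $\z$. The quotient is finitely generated, so the classical limit bounds its dimension. The products that were discarded involve only smaller ranks, and induction takes care of them.

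Several ingredients have precedents. The reduction to the positive half is that of \cite{S}. Our quotients are algebraic analogues of the Harder--Narasimhan truncations in \cite[\S2.2]{BS}. The bound on their dimension is a counterpart of the bound for slope subspaces of the shuffle algebra, proved by evaluating Laurent polynomials in \cite{FHHSY} and \cite[\S2]{N1}. The finiteness argument is a simple case of the straightening of words in \cite{N2} and \cite[\S2]{NSS}. Classical limits were used to prove flatness over formal power series by Enriquez \cite{E} and by Tsymbaliuk \cite{T}, who also presents a Lie algebra closely related to ours (see also \cite{M}). For the degenerate version of $\E$, Arbesfeld and Schiffmann \cite{AS} likewise reduce to linear equations among commutators with rank one generators. What we add is the use of semicontinuity on these quotients, together with a short computation of the classical limit.

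Section~2 recalls the definition of $\E$ and its basis. The theorem is stated in Section~3 and proved in Section~4. Section~5 contains two remarks.

\section{Background on the elliptic Hall algebra}

\para{2.1.} Let $\R=\C[\sigma^{\pm1},\overline\sigma^{\pm1}]$ and let $\K$ be its field of fractions. Put
$$(q_1,q_2,q_3)=(\sigma,\overline\sigma,(\sigma\overline\sigma)^{-1}),\qquad
\alpha_k=\frac1k\prod_{i=1}^3(1-q_i^k),\qquad \beta_\pm=\sum_{i=1}^3q_i^{\pm1}.$$
For a nonzero $\x=(r,d)\in\Z^2$ we write $\rk\x=r$ and $\deg\x=\gcd(r,d)$, and we call $\x$ \emph{primitive} if $\deg\x=1$. If $r>0$, the \emph{slope} of $\x$ is $\mu(\x)=d/r$. The component of weight $\x$ of a $\Z^2$-graded space $V$ is denoted by $V[\x]$.

\medskip
\noindent\textbf{Definition.} The elliptic Hall algebra $\E$ is the $\K$-algebra with generators $u_\x$, for $\x\in\Z^2\setminus\{0\}$, and the following relations.
\begin{enumerate}
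\item[i)] $[u_\y,u_\x]=0$ if $\det(\x,\y)=0$.
\item[ii)] $[u_\y,u_\x]=\sgn(\det(\x,\y))\,\theta_{\x+\y}/\alpha_1$ if $\det(\x,\y)\neq0$, the vector $\x$ is primitive, and no lattice point lies in the interior of the triangle with vertices $0,\x,\x+\y$.
\end{enumerate}
Here $1+\sum_{k\geq1}\theta_{k\x}s^k=\exp\big(\sum_{k\geq1}\alpha_ku_{k\x}s^k\big)$ for each primitive $\x$.

\medskip
The algebra $\E$ is $\Z^2$-graded, and $SL(2,\Z)$ acts on it by $\gamma(u_\x)=u_{\gamma\x}$. We write $\iota$ for the action of $-1$.

\para{2.2.} A monomial $u_{\x_1}\cdots u_{\x_n}$, with $n\geq0$, is \emph{convex} if
$$-\pi/2<\arg\x_1\leq\cdots\leq\arg\x_n\leq3\pi/2 .$$
Monomials which differ by the order of factors on the same ray are equal by i), and are counted once.

\begin{theo}[{\cite[Sections 5 and 6]{BS}}]\label{T:BS}
The convex monomials form a basis of $\E$. Those whose factors all have argument in $(-\pi/2,\pi/2]$ span a subalgebra $\E^+$.
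\end{theo}

This is also the starting point of \cite{S}. We need two standard consequences, whose proofs we include. For $\mu\in\Q\cup\{\infty\}$, let $L_\mu$ be the span of the convex monomials whose factors all have positive rank and slope $<\mu$. Put $\E^>=L_\infty$.

\begin{lem}\label{L:L}
Each $L_\mu$ is a subalgebra, and $\E^>$ is generated by the elements $u_{1,l}$.
\end{lem}

\begin{proof}
Let $\nu\in\Q$, and choose $\gamma\in SL(2,\Z)$ sending $(0,1)$ to a vector of argument $\vartheta=\arctan\nu$. Applying $\gamma$ to Theorem~\ref{T:BS}, we see that the monomials ordered by their arguments in $(\vartheta-\pi,\vartheta+\pi]$ form a basis of $\E$. This basis contains bases of both $\E^+$ and $\gamma(\E^+)$. Hence the subalgebra $\E^+\cap\gamma(\E^+)$ is spanned by the convex monomials with arguments in $(-\pi/2,\vartheta]$. The increasing union of these subalgebras over $\nu<\mu$ is $L_\mu$.

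Now let $\rk\z\geq2$. Among the lattice points $\x$ with $0<\rk\x<\rk\z$ and $\det(\x,\z)>0$, choose one with minimal determinant. The only lattice point of the triangle $0,\x,\z$ outside the side $[0,\z]$ is then $\x$, so $\theta_\z=\alpha_1[u_{\z-\x},u_\x]$ by ii). Since $\theta_\z-\alpha_{\deg\z}u_\z$ is a polynomial in generators of smaller positive rank, the second claim follows by induction on the rank.
\end{proof}

\section{The Drinfeld presentation}

\para{3.1.} Put $\chi_{\pm1}(z,w)=\prod_i(z-q_i^{\pm1}w)$ and $\delta(z)=\sum_{l\in\Z}z^l$, and let $\Res$ extract the coefficient of the power $-1$. Let $\tE$ be the $\K$-algebra generated by the coefficients of
$$\T_1(z)=\sum_{l\in\Z}e_lz^l,\qquad \T_{-1}(z)=\sum_{l\in\Z}f_lz^l,\qquad \T_0^\pm(z)=1+\sum_{l\geq1}\psi_{\pm l}z^{\pm l},$$
subject to the following relations, for all signs $\epsilon,\epsilon'$ and all $m\in\Z$:
\begin{gather}
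[\T_0^\epsilon(z),\T_0^{\epsilon'}(w)]=0,\label{E:1}\\
\chi_\epsilon(z,w)\T_0^{\epsilon'}(z)\T_\epsilon(w)=\chi_{-\epsilon}(z,w)\T_\epsilon(w)\T_0^{\epsilon'}(z),\label{E:2}\\
\chi_\epsilon(z,w)\T_\epsilon(z)\T_\epsilon(w)=\chi_{-\epsilon}(z,w)\T_\epsilon(w)\T_\epsilon(z),\label{E:3}\\
[\T_{-1}(z),\T_1(w)]=\alpha_1^{-1}\big(\T_0^+(z)-\T_0^-(z)\big)\delta(z/w),\label{E:4}\\
\Res_{z,y,w}\big[(zyw)^m(z+w)(y^2-zw)\T_\epsilon(z)\T_\epsilon(y)\T_\epsilon(w)\big]=0.\label{E:5}
\end{gather}

\begin{theo}[Schiffmann \cite{S}]\label{T:main}
There is an isomorphism of $\K$-algebras $\phi:\tE\to\E$ with
$$\phi(e_l)=u_{1,l},\qquad\phi(f_l)=u_{-1,l},\qquad\phi(\psi_l)=\theta_{0,l}.$$
\end{theo}

\noindent\textbf{Remark.} The arXiv version of \cite{S} has the opposite sign in \eqref{E:4}. The substitution $f_l\mapsto-f_l$ changes this sign and preserves the other relations, so the two presentations define isomorphic algebras.

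\para{3.2.} Let us write out the coefficients of these relations. Define $h_k$, for $k\neq0$, by $\T_0^\pm(z)=\exp\big(\sum_{k\geq1}\alpha_kh_{\pm k}z^{\pm k}\big)$. Conjugation by $\T_0^\pm(z)$ is the operator $\exp\big(\sum\alpha_kz^{\pm k}\ad h_{\pm k}\big)$, and the expansion of $\chi_{-1}/\chi_1$ in powers of $z^{\pm1}$ is $\exp\big(\pm\sum\alpha_k(z/w)^{\pm k}\big)$. Taking logarithms in \eqref{E:2}, we find that \eqref{E:1}, \eqref{E:2} and \eqref{E:4} amount to
\begin{equation}\label{E:modes}
\begin{gathered}
{}[h_k,h_l]=0,\qquad[h_k,e_l]=\sgn(k)e_{k+l},\qquad[h_k,f_l]=-\sgn(k)f_{k+l},\\
[f_k,e_l]=\sgn(k+l)\,\psi_{k+l}/\alpha_1,
\end{gathered}
\end{equation}
where the last expression is $0$ if $k+l=0$. Next, put
$$Q_{a,b}=e_{a+3}e_b-\beta_-e_{a+2}e_{b+1}+\beta_+e_{a+1}e_{b+2}-e_ae_{b+3}.$$
For $\epsilon=1$, the coefficient of $z^{a+3}w^{b+3}$ in \eqref{E:3} and the case $m=-l-2$ of \eqref{E:5} read
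\begin{equation}\label{E:pos}
Q_{a,b}+Q_{b,a}=0,\qquad[[e_{l+1},e_{l-1}],e_l]=0 .
\end{equation}
For $\epsilon=-1$ one gets the same relations with $f_{-l}$ in place of $e_l$. Thus $\tE$ has an involution $e_l\leftrightarrow f_{-l}$, $h_k\leftrightarrow h_{-k}$, which we also denote by $\iota$.

We shall use the derivations $D_k=\sgn(k)\ad h_k$, for $k\neq0$, which send $e_l$ to $e_{l+k}$.

\section{Proof of the theorem}

\para{4.1.} We first check that $\phi$ exists. In this paragraph only, $e_l,f_l,h_k$ stand for the elements $u_{1,l},u_{-1,l},u_{0,k}$ of $\E$. The relations \eqref{E:modes} are instances of i) and ii). Relation ii) also gives $D_1u_{2,0}=u_{2,1}=[e_1,e_0]$ and
$$[e_1,e_{-1}]=\frac{\theta_{2,0}}{\alpha_1}=\frac{\alpha_2}{\alpha_1}u_{2,0}+\frac{\alpha_1}2e_0^2
=\Big(1+\frac{\beta_-+\beta_+}2\Big)u_{2,0}+\frac{\beta_--\beta_+}2e_0^2 .$$
By i), this element commutes with $e_0$. Applying $D_1$ to the displayed equation gives $[e_2,e_{-1}]=\beta_-e_1e_0-\beta_+e_0e_1$, that is, $Q_{-1,-1}=0$. The automorphisms $u_{r,d}\mapsto u_{r,d+nr}$ now yield all the cubic relations in \eqref{E:pos}, as well as $Q_{a,a}=0$ for all $a$. For $b\neq a$ we get $Q_{a,b}+Q_{b,a}=D_{b-a}Q_{a,a}=0$. The relations among the $f_l$ follow by applying $\iota$.

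\para{4.2.} Next we reduce to the positive half. Put
$$C_{l,m}=[[e_{m+1},e_{l-1}],e_l]+[[e_{l+1},e_{m-1}],e_l]+[[e_{l+1},e_{l-1}],e_m].$$
This element vanishes in $\tE$. Indeed, it is three times the cubic relation in \eqref{E:pos} if $m=l$, and it is the image of that relation under $D_{m-l}$ otherwise.

Let $\U$ be the $\R$-algebra with generators $e_l$ of weight $(1,l)$, for $l\in\Z$, and relations
\begin{equation}\label{E:U}
Q_{a,b}+Q_{b,a}=0,\qquad C_{l,m}=0\qquad(a,b,l,m\in\Z).
\end{equation}
Put $\U_\K=\U\otimes_\R\K$. There is a homomorphism $j:\U_\K\to\tE$ with $j(e_l)=e_l$. By Lemma~\ref{L:L}, the map $\pi=\phi\circ j$ has image $\E^>$.

\begin{prop}\label{P:pos}
The map $\pi:\U_\K\to\E^>$ is bijective.
\end{prop}

This implies Theorem~\ref{T:main}. To see it, consider the linear map
$$\U_\K\otimes\K[h_k]_{k>0}\otimes\U_\K\otimes\K[h_k]_{k<0}\longrightarrow\tE,\qquad
a\otimes b\otimes c\otimes d\mapsto j(a)\,b\,\iota(j(c))\,d .$$
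It is surjective, because \eqref{E:modes} allows us to reorder any word in the $e_l,f_l,h_k$ modulo words which have fewer letters $e,f$, or as many letters $e,f$ and fewer letters $h$. Its composite with $\phi$ is bijective, by Proposition~\ref{P:pos} and Theorem~\ref{T:BS}. Hence $\phi$ is bijective.

It remains to prove Proposition~\ref{P:pos}.

\para{4.3.} Let $\U_\C$ be the specialization of $\U$ at $\sigma=\overline\sigma=1$. There $\beta_\pm=3$, and the quadratic relation becomes
\begin{equation}\label{E:third}
[e_{a+3},e_b]-3[e_{a+2},e_{b+1}]+3[e_{a+1},e_{b+2}]-[e_a,e_{b+3}]=0 .
\end{equation}
So $\U_\C$ is the enveloping algebra of the complex Lie algebra $\g$ with generators $e_l$ and relations \eqref{E:third} and $C_{l,m}=0$.

Let $\W$ be the Lie algebra with basis $v_\x$, for $\x\in\Z^2$ of positive rank, and bracket
$$[v_\x,v_\y]=\det(\x,\y)\,v_{\x+\y}.$$

\begin{prop}\label{P:Lie}
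The assignment $e_l\mapsto v_{1,l}$ defines an isomorphism $\g\to\W$.
\end{prop}

\begin{proof}
Relation \eqref{E:third} says that each function $a\mapsto[e_a,e_{d-a}]$ is a polynomial of degree at most $2$. This function changes sign under $a\mapsto d-a$. So \eqref{E:third} is equivalent to the existence of elements $v_{2,d}$ with $[e_a,e_b]=(b-a)v_{2,a+b}$. The relation $C_{l,m}=0$ then takes the form
\begin{equation}\label{E:cub}
[v_{2,2l},e_m]=2[e_l,v_{2,l+m}].
\end{equation}
Both relations hold in $\W$, so the map is well defined. It is onto, since $[v_{1,a},v_{r-1,d-a}]=(d-ra)v_{r,d}$, and it is bijective in ranks $1$ and $2$.

Let $\z=(r,d)$ with $r\geq3$. By induction we identify $\g$ with $\W$ in ranks $<r$, and we must show that $\dim\g[\z]\leq1$. Let $\lambda$ be a linear form on $\g[\z]$, and put
$$g(\x)=\lambda([v_\x,v_{\z-\x}])\qquad(0<\rk\x<r).$$
As $\g$ is generated in rank one, $\lambda$ is determined by the values of $g$ in rank one. If $\x,\y,\w$ have positive rank and sum $\z$, the Jacobi identity gives
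\begin{equation}\label{E:J}
\det(\x,\y)\,g(\x+\y)=\det(\y,\w)\,g(\x)-\det(\x,\w)\,g(\y).
\end{equation}
In particular,
\begin{equation}\label{E:double}
g(2\x)=2g(\x)\qquad\text{if }\rk\x=1\text{ and }\det(\x,\z)\neq0 .
\end{equation}
For $r\geq4$ this is \eqref{E:J} with $\y=2\x$, and for $r=3$ it is \eqref{E:cub}.

Now change coordinates by $(i,j)\mapsto(i,j-id/r)$. This preserves determinants and sends $\z$ to $(r,0)$. The lattice points of rank one become the points $(1,a)$ with $a\in\Gamma=\Z-d/r$. Write $g_i(a)=g(i,a)$ in the new coordinates. For $\x=(1,a)$ and $\y=(1,b)$, equation \eqref{E:J} reads
\begin{equation}\label{E:FE}
(b-a)\,g_2(a+b)=\big(b+(r-1)a\big)g_1(b)-\big(a+(r-1)b\big)g_1(a).
\end{equation}
Let $\Delta_a,\Delta_b$ be the forward difference operators in $a$ and $b$. The operator $(\Delta_a-\Delta_b)^2$ kills the left side of \eqref{E:FE}, and $\Delta_a^2$ kills the first term on the right. The operator $\Delta_b$ sends the last term to $-(r-1)g_1(a)$. Applying the product of these three commuting operators gives $\Delta_a^4g_1=0$. So $g_1$ is the restriction to $\Gamma$ of a polynomial $P$.

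Replace $(a,b)$ by $(a-k,a+k)$ in \eqref{E:FE}, where $a\in\Gamma\setminus\{0\}$ and $k\in\Z$. By \eqref{E:double} we obtain
$$4kP(a)=\big(ra-(r-2)k\big)P(a+k)-\big(ra+(r-2)k\big)P(a-k).$$
This must be an identity of polynomials in $a$ and $k$. Its part of degree one in $k$ is $4P=2raP'-2(r-2)P$, that is, $aP'=P$. Thus $P(a)=ca$ for a constant $c$. Since $c$ determines $\lambda$, we get $\dim\g[\z]\leq1$.
\end{proof}

\para{4.4.} We now transfer this information to $\U_\K$. Fix $\z=(r,d)$ with $r\geq1$, and put $\mu=\mu(\z)$ and
$$S=\{\x\in\Z^2\mid0<\rk\x<r,\ \mu(\x)<\mu\}.$$
For $A=\U$, $\U_\K$ or $\U_\C$, define
$$B(A)=\sum_{\x\in S}A[\x]\,A[\z-\x],\qquad M(A)=A[\z]/B(A).$$
Since tensor products are right exact, $M(\U_\K)=M(\U)\otimes_\R\K$ and $M(\U_\C)=M(\U)\otimes_\R\C$. Let $p(n)$ be the number of partitions of $n$.

\begin{prop}\label{P:bound}
We have $\dim_\K M(\U_\K)\leq p(\deg\z)$.
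\end{prop}

\begin{proof}
We first show that $M(\U)$ is a finitely generated $\R$-module. It is spanned by the words $e_{d_1}\cdots e_{d_r}$ with $\sum d_i=d$. Such a word is zero in $M(\U)$ unless its partial sums $s_i=d_1+\cdots+d_i$ all satisfy $s_i\geq i\mu$.

Suppose that $d_i\geq d_{i+1}+3$ for some $i$, and write $(d_i,d_{i+1})=(a+3,b)$ with $a\geq b$. In $Q_{a,b}+Q_{b,a}$, the product $e_{a+3}e_b$ has coefficient $1$ or $2$, and every other product has first index at most $a+2$. So our word is an $\R$-linear combination of words in which $s_i$ is smaller and the other partial sums are unchanged. The integer $\sum s_i$ is bounded below on nonzero words, so this rewriting terminates. Hence $M(\U)$ is spanned by the words with
$$d_1\geq\mu,\qquad d_{i+1}\geq d_i-2\quad(1\leq i<r),\qquad d_1+\cdots+d_r=d,$$
and there are finitely many of these.

Nakayama's lemma at $\sigma=\overline\sigma=1$ now gives $\dim_\K M(\U_\K)\leq\dim_\C M(\U_\C)$. By Proposition~\ref{P:Lie} and the Poincar\'e--Birkhoff--Witt theorem, $\U_\C[\z]$ is spanned by the products $v_{\x_1}\cdots v_{\x_n}$ with $\sum\x_i=\z$ and $\mu(\x_1)\leq\cdots\leq\mu(\x_n)$. If the slopes are not all equal to $\mu$, then $\x_1\in S$ and the product lies in $B(\U_\C)$. The remaining products have commuting factors and are indexed by the partitions of $\deg\z$.
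\end{proof}

\para{4.5.} We can now prove Proposition~\ref{P:pos}, by induction on the rank. The case of rank $0$ is trivial. Keep the notation of 4.4, write $A=\U_\K$, and assume that $\pi$ is bijective in ranks $<r$. We show that it is injective on $A[\z]$.

Put $L=L_\mu$, and let $H$ be the span of the convex monomials whose factors all have positive rank and slope $\geq\mu$. Let $Y$ be the monoid consisting of $0$ and the lattice points of positive rank and slope $<\mu$. By Theorem~\ref{T:BS}, multiplication gives isomorphisms
\begin{equation}\label{E:LH}
\bigoplus_{\y\in Y}L[\y]\otimes H[\x-\y]\ \stackrel{\sim}{\longrightarrow}\ \E^>[\x].
\end{equation}
Put $\widetilde L=\pi^{-1}(L)$ and $\widetilde H=\pi^{-1}(H)$. By Lemma~\ref{L:L}, $\widetilde L$ is a subalgebra of $A$. By the induction hypothesis,
$$A[\x]=\sum_{\y\in Y}\widetilde L[\y]\,\widetilde H[\x-\y]\qquad\text{whenever }\rk\x<r.$$
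If $\x\in S$, the term $\y=0$ vanishes, because $H[\x]=0$. Expanding first $A[\x]$ and then $A[\z-\y]$ in this way, we get for $\x\in S$
$$A[\x]\,A[\z-\x]\subset\sum_{\y\in S}\widetilde L[\y]\,A[\z-\y]
\subset\sum_{\y\in S,\ \y'\in Y}\widetilde L[\y+\y']\,\widetilde H[\z-\y-\y'].$$
Here $\y+\y'$ has slope $<\mu$, so it differs from $\z$. It therefore has rank $<r$ in every nonzero term, and so lies in $S$. This proves that
$$B(A)=\sum_{\y\in S}\widetilde L[\y]\,\widetilde H[\z-\y].$$

All the factors on the right have rank $<r$, so $\pi$ identifies them with $L[\y]$ and $H[\z-\y]$. Comparing with \eqref{E:LH} for $\x=\z$, we see that $\pi$ maps $B(A)$ isomorphically onto a complement of $H[\z]$ in $\E^>[\z]$. Thus $\pi$ induces a surjection
$$M(A)\longrightarrow\E^>[\z]/\pi(B(A))\simeq H[\z].$$
The convex monomials in $H[\z]$ have all their slopes equal to $\mu$, so $\dim H[\z]=p(\deg\z)$. By Proposition~\ref{P:bound}, the surjection is bijective. Hence the kernel of $\pi$ on $A[\z]$ lies in $B(A)$, where $\pi$ is injective. This completes the proof of Proposition~\ref{P:pos} and of Theorem~\ref{T:main}.\qed

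\section{Final remarks}

\para{5.1.} Proposition~\ref{P:pos} gives a presentation of $\E^>$ itself, with generators $u_{1,l}$ and relations \eqref{E:U}. Besides the quadratic relations, it uses only the cubic relations in \eqref{E:pos} and their images under a single derivation $D_k$.

\para{5.2.} Theorem~\ref{T:main} is stated over $\K=\C(\sigma,\overline\sigma)$, as it is in \cite{S}. Semicontinuity gives no information at a prescribed numerical value of $(\sigma,\overline\sigma)$. For presentations at the Weil numbers of a given curve, see \cite{NSS}.

\end{document}
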